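# A Coase Theorem for Translucent Players

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Players are *translucent* if a change in one player's plan may be noticed and answered by the others. Existing theories of such players make cooperation possible, but they leave inefficient outcomes possible too. We show that when leaks are modeled explicitly, they can make efficiency inevitable. Before a finite game is played, the players file conditional plans. In each round until a deadline, the record of filings leaks to a random set of players, who may revise their plans.

When no leak reaches all players at once, we characterize the subgame perfect equilibrium payoffs for every number $N$ of rounds. In the limit of a rich plan language and a long notice period, they are the feasible payoffs that dominate the $N$th step of Raiffa's bargaining procedure. The case $N=0$ is the folk theorem for program equilibrium. If some player is occasionally the only one left uninformed, this set shrinks geometrically to a single Pareto optimal point. If instead each player is informed independently with small probability, all equilibrium payoffs approach the continuous Raiffa solution. Two players need no transfers. With more players we allow voluntary gifts, which may be arbitrarily wasteful, and we show that they cannot be dispensed with.

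## 1. INTRODUCTION

By the end of the year, each of two firms must decide whether to sue the other. A suit earns the plaintiff 1 and costs the defendant 3. Each board has a plan on file, such as "sue", or "do not sue unless they have changed their plan since March". Now and then the minutes of one board reach the other, which reconvenes and may adopt a new plan. That plan may leak in its turn. What will the firms do?

Halpern and Pass [2013] use such a Prisoner's Dilemma to introduce translucent players. They show that common counterfactual belief of rationality (CCBR) is characterized by iterated deletion of minimax dominated strategies. In our example nothing is deleted, so peace is consistent with CCBR, and so is mutual litigation. Program equilibrium [Tennenholtz 2004; Kalai et al. 2010], where plans are programs that read one another, is also permissive: every feasible and individually rational payoff is an equilibrium payoff. Neither theory says whether the gains from translucency will be realized, or who will get them.

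In their second footnote, Halpern and Pass describe another approach, which they set aside because of its difficulties. It is to analyze the extensive-form game in which plans leak, players react, the reactions leak, and so on. We carry this out for conditional plans and a known deadline. The players never see one another's plans except through leaks. Let $\epsilon_i$ be the probability that the leak in a given round reaches everyone except player $i$. Our results are as follows.

- If no leak reaches all players at once, the equilibrium payoffs with $N$ rounds are, in the limit, those that survive $N$ steps of a simple deletion procedure. Each step raises player $i$'s security level a fraction $\epsilon_i$ of the way to the best payoff she could get while leaving the others at theirs (Theorem 3.4).

- This gives a dichotomy. If every $\epsilon_i$ is 0, the folk theorem holds at every horizon. Otherwise, however small the $\epsilon_i$ are, *all* equilibrium payoffs converge to *one* Pareto optimal point (Corollary 3.5).

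- If each player is informed independently with small probability, all equilibrium payoffs at long horizons are close to the continuous Raiffa solution of the game (Theorem 3.6).

Thus translucent players get the conclusion of the Coase theorem, although they cannot sign a contract and anyone who receives a leak can withdraw her plan. For two players this holds in every finite game with room for mutual gain. For three or more we assume that plans can make gifts and share random bits.

The idea is that a player who is observed while she cannot react is, for the moment, committed, so her plan works as an offer. The possibility of making such an offer raises the payoff she can guarantee. That raises what others must offer her one round earlier, and so on. Two things make the proof more than a backward induction over offers. An accepted offer binds nobody, so it must survive every later revision. Also, those who receive it can use their own plans to bribe or threaten each other into rejecting it.

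The program equilibrium literature has concentrated on which outcomes can be sustained; see Cooper et al. [2025] for simulation-based programs and Duclaux et al. [2026] for partial transparency. DiGiovanni et al. [2024] obtain payoff guarantees from renegotiation, under assumptions on beliefs. The idea that leaks can *force* efficiency is due to Matsui [1989], for two-player infinitely repeated games. Salcedo [2015] and Levine [2023] reach related conclusions for two players who revise observable algorithms in a repeated interaction. Our timing is that of revision games [Kamada and Kandori 2020], where Calcagno et al. [2014] obtain unique outcomes in common-interest games and in $2\times2$ games of opposing interests.

Dutta and Siconolfi [2019] prove uniqueness and efficiency when players take turns, utility is transferable, and transfers can be promised one period ahead. Simultaneous promises of transfers need not give efficiency [Jackson and Wilkie 2005], while staged promises can make efficient outcomes available in some equilibrium [Geffner et al. 2025]. We know of no earlier result that characterizes all equilibria for general one-shot games and any number of players in a model of leaking plans, or that derives a unique efficient payoff there.

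The limit point itself is classical [Raiffa 1953; Diskin et al. 2011]. It is known to arise in bargaining games with a deadline, where an accepted offer is binding and ends the game [Sjöström 1991; Ambrus and Lu 2015; Driesen et al. 2017]. We borrow the method of bounding best and worst equilibria from Shaked and Sutton [1984], and the use of rewards that need not be paid from Segal [2003] and Monderer and Tennenholtz [2004].

## 2. LEAK GAMES

Fix a finite game $\Gamma$ with players $I=\{1,\dots,n\}$, $n\ge2$, strategy sets $\Sigma_i$, and utilities $u_i$ with $|u_i|\le c$, where $c>0$. For vectors, $x\gg y$ means $x_i>y_i$ for all $i$. We write $\mathbf 1$ for the all-ones vector and measure distances in the maximum norm.

### 2.1 Payoffs and Security Levels

We say that *gifts are allowed* if, when $\Gamma$ is played, each player $i$ may give an amount $\tau_{ij}\ge0$ to each other player $j$. Her payoff is then
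$$u_i(\vec\sigma)-\sum_j\tau_{ij}+\beta\sum_j\tau_{ji},$$
where $\beta\in(0,1]$ is fixed and may be arbitrarily small. Nobody can be made to pay by another player's plan.

Let $F$ be the set of expected payoff vectors obtainable from a lottery over strategy profiles together with gifts, if they are allowed. It is a closed convex polyhedron on which $\sum_i x_i\le nc$. A *deal* is such a lottery with dyadic probabilities, together with fixed rational gifts. We identify a deal with its payoff vector. Deals are dense in $F$.

By the minimax theorem, player $i$'s *security level* is
$$m_i=\max_{\alpha\in\Delta(\Sigma_i)}\min_{\sigma_{-i}}u_i(\alpha,\sigma_{-i})=\min_{\nu\in\Delta(\Sigma_{-i})}\max_{\sigma_i}u_i(\sigma_i,\nu).$$
Let $\mathcal D=\{d\in\mathbb R^n: x\gg d\text{ for some }x\in F\}$, an open convex set. For $d\in\mathcal D$, define
$$X(d)=\{x\in F:x\ge d\},\qquad \varphi_i(d)=\max\{x_i:x\in F,\ x_j\ge d_j\text{ for all }j\ne i\}.$$

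We use the following facts, which are immediate from convexity and the bound on $\sum_ix_i$.

1. The function $\varphi_i$ is nonincreasing and concave on $\mathcal D$, hence Lipschitz on compact subsets, and $\varphi_i(d)>d_i$.
2. The set $X(d)$ is compact, lies in the box $\prod_i[d_i,\varphi_i(d)]$, and contains a point with $x_i=\varphi_i(d)$.
3. The deals $x\gg d$ are dense in $X(d)$.
4. Any two points of $F$ with all coordinates at least $-c$ are within $C=2nc$ of each other.

### 2.2 Plans and Leaks

A *plan* is a program that takes its owner's name and a record of filings, and outputs a strategy and (if allowed) rational gifts. Plans may use random bits: for each nonempty set of players there is an independent stream of fair bits visible exactly to their plans. For two players, this just means a public coin and private coins. A plan must halt on every input and all bit streams, so on each input it has finitely many possible outputs. A *language* $L$ is a finite nonempty set of plans, for example all plans up to a given length.

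DEFINITION 2.1: *Let $\mu$ be a distribution on subsets of $I$. The leak game $\Gamma(\mu,N,M,L)$ has rounds numbered $N,N-1,\dots,0$.*

- *In round $k$, a set $J_k$ of players is informed. We have $J_N=I$, and the other sets are drawn independently from $\mu$. Round $k$ is active if $J_k\neq\emptyset$.*
- *The informed players see the record of all earlier rounds and the set $J_k$. Each then files a plan from $L$, simultaneously; it may be the plan she had before. The round number, $J_k$, and the filings are added to the record. A player holds the last plan she filed.*
- *After round 0 comes a notice period of $M$ more draws from $\mu$, during which the record leaks but plans cannot be changed.*
- *Finally, each player's plan is run on the record as she last saw it, and is told whether she saw it during the notice period. If she did, we say that her plan gets the final record. The outputs determine the payoffs.* ∎

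With two players, a leak simply shows one firm the minutes of the other. A player who moves knows the whole record, so the leak game is a finite multistage game with observed history. It therefore has a subgame perfect equilibrium in behavior strategies. "Equilibrium" always has this meaning below, and $E(\mu,N,M,L)$ is the set of equilibrium payoff vectors.

We make three standing assumptions.

- **A1.** $\mu(\emptyset)>0$, and each player is informed with positive probability.
- **A2.** $m\in\mathcal D$. (Otherwise, no outcome improves on everyone's security level.)
- **A3.** If $n\ge3$, gifts are allowed. If $n=2$, they may or may not be.

Let $\zeta$ be the probability that some plan does not get the final record. By A1, $\zeta\to0$ as $M\to\infty$. Finally, let
$$\epsilon_i=\mu(I\setminus\{i\}),\qquad \rho=\mu(I).$$

## 3. CHARACTERIZING EQUILIBRIUM PAYOFFS

As with CCBR, the characterization uses iterated deletion. Here what is deleted is payoffs rather than strategies.

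### 3.1 Iterated Deletion of Payoffs

DEFINITION 3.1: *Let $d^0=m$ and*
$$d_i^{k+1}=(1-\epsilon_i)\,d_i^k+\epsilon_i\,\varphi_i(d^k).$$
*A payoff vector survives $k$ steps of deletion if it is in $X^k=X(d^k)$.* ∎

PROPOSITION 3.2: *Each $d^k$ is in $\mathcal D$, and $X^{k+1}\subseteq X^k$. If $\rho=0$ and some $\epsilon_i>0$, then the diameter of $X^k$ tends to 0 geometrically, and $\bigcap_kX^k$ is a single point $R(\mu)$, which is Pareto optimal in $F$.*

**Proof:** For $d\in\mathcal D$, let $z^i(d)$ be $d$ with its $i$th coordinate replaced by $\varphi_i(d)$. It is weakly dominated by a point of $F$. We have
$$d^{k+1}=\Big(1-\sum_i\epsilon_i\Big)d^k+\sum_i\epsilon_i\,z^i(d^k),$$
and $1-\sum_i\epsilon_i\ge\mu(\emptyset)>0$. So $d^k\in\mathcal D$ implies $d^{k+1}\in\mathcal D$. Also $d^{k+1}\ge d^k$.

Let $g_i^k=\varphi_i(d^k)-d_i^k$. Since $\varphi_i$ is nonincreasing, $g_i^{k+1}\le(1-\epsilon_i)g_i^k$. If $n=2$ and $\rho=0$, then A1 makes both $\epsilon_i$ positive, so both gaps vanish geometrically. If $n\ge3$, fix $i$ with $\epsilon_i>0$. For $j\ne i$, take a point of $X^k$ that gives $j$ the payoff $\varphi_j(d^k)$, and add a gift of $g_j^k$ from $j$ to $i$. The result is in $X^k$, so $\beta g_j^k\le g_i^k$. Again all gaps vanish geometrically.

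The nested nonempty compact sets $X^k$ have diameter at most $\max_j g_j^k$, so they meet in one point $R(\mu)$. Any $x\in F$ with $x\ge R(\mu)$ is in every $X^k$, and so equals $R(\mu)$. ∎

The continuous version of the procedure is the differential equation
$$d'(s)=\varphi(d(s))-d(s),\qquad d(0)=m. \tag{1}$$

PROPOSITION 3.3: *Equation (1) has a unique solution in $\mathcal D$ on $[0,\infty)$. The gaps $\varphi_i(d(s))-d_i(s)$ are nonincreasing and tend to 0, and the sets $X(d(s))$ shrink to a single Pareto optimal point $R^*$.*

**Proof:** Since $\varphi$ is locally Lipschitz, there is a unique maximal solution in $\mathcal D$. It is increasing and bounded. Writing (1) as $d'=\sum_i(z^i(d)-d)$ gives
$$d(s)=\exp(-ns)\,m+\int_0^s\exp(-n(s-r))\sum_iz^i(d(r))\,dr,$$
where the weights sum to 1. Choose $a>0$ such that $m+a\mathbf 1$ is in the closed convex set $F-\mathbb R^n_+$. Then $d(s)+a\exp(-ns)\mathbf 1$ is in this set too. So $d$ cannot reach the boundary of $\mathcal D$ in finite time, and the solution is global. The gap $\varphi_i(d(s))-d_i(s)=d_i'(s)$ is nonincreasing and integrable, so it tends to 0. The rest follows as in Proposition 3.2. ∎

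The point $R^*$ is the *continuous Raiffa solution* of the bargaining problem $(F,m)$.

### 3.2 The Characterization

THEOREM 3.4: *Suppose that $\rho=0$. For all $N\ge0$ and $\delta>0$, there exist $M_0$ and a language $L_0$ such that, for all $M\ge M_0$ and all languages $L\supseteq L_0$:*

*(a) the Hausdorff distance between $E(\mu,N,M,L)$ and $X^N$ is at most $\delta$;*

*(b) for all $N'\ge N$, every point of $E(\mu,N',M,L)$ is within $\delta$ of $X^N$.*

The other plans in $L$ are arbitrary, so no additional way of inspecting, threatening, or bribing an opponent affects the conclusion. Combining the theorem with Proposition 3.2 gives the dichotomy.

COROLLARY 3.5: *Suppose that $\rho=0$. If every $\epsilon_i=0$, then the limit set in Theorem 3.4(a) is the folk-theorem set $X(m)$ for every $N$. Otherwise, for every $\delta>0$ there exist $N_0$, $M_0$, and $L_0$ such that every equilibrium payoff is within $\delta$ of $R(\mu)$ whenever $N\ge N_0$, $M\ge M_0$, and $L\supseteq L_0$.*

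Independent leaks have $\rho>0$, so they need a separate statement. Let $\mu_p$ be the distribution under which each player is informed independently with probability $p$.

THEOREM 3.6: *For every $\delta>0$ and all sufficiently small $p>0$, there exist $N_0$, $M_0$, and $L_0$ such that every point of $E(\mu_p,N,M,L)$ is within $\delta$ of $R^*$ whenever $N\ge N_0$, $M\ge M_0$, and $L\supseteq L_0$.*

EXAMPLE 3.7: *In the lawsuit game, without gifts, $m=(-2,-2)$ and $\varphi_i(d)=-d_{-i}/3$ in the relevant range. If $\rho=0$ and $\epsilon_1=\epsilon_2=\epsilon$, then $d_i^N=-2(1-4\epsilon/3)^N$. So for every $\epsilon>0$, all equilibrium payoffs approach $(0,0)$, where nobody sues.*

*Conditional plans are needed for this. If $L$ contains only "sue" and "do not sue", then backward induction shows that the firms always file "sue": doing so gains 1 if the filing turns out to be the firm's last, and has no effect on later filings.* ∎

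EXAMPLE 3.8: *Suppose that $\rho=0$, some $\epsilon_i>0$, and gifts are allowed with $\beta=1$. Let $w=\max_{\vec\sigma}\sum_iu_i(\vec\sigma)$. Then $\varphi_i(d)-d_i=w-\sum_jd_j$ for all $i$, so*
$$R_i(\mu)=m_i+\frac{\epsilon_i}{\sum_j\epsilon_j}\Big(w-\sum_jm_j\Big).$$
*With two players, each one's share of the surplus is proportional to the rate at which her own plans leak. The advantage goes to the player who is spied on.* ∎

EXAMPLE 3.9: *Assumption A3 cannot be dropped. Three players each say yes or no. All get 1 if all say yes, and all get 0 otherwise. There are no gifts, and $\mu$ gives probability $1/4$ to $\emptyset$ and to each pair. The sets $X^k$ shrink to $(1,1,1)$. But if the constant plan "no" is in $L$, then always filing it is an equilibrium with payoff 0 at every horizon. Whatever one player does, some other player files "no" in the last active round.* ∎

### 3.3 Proofs of the Theorems

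We track two sequences: $\ell^k$, which bounds from below what a player can guarantee with $k$ rounds left, and $h^k$, which bounds from above what she can get by breaking an agreement.

DEFINITION 3.10: *A ladder of height $H$ consists of a margin $\eta>C\rho H$, vectors $\ell^k\in\mathcal D$ and $h^k\in\mathbb R^n$ for $0\le k\le H$, and deals $y^{i,k}$ for $i\in I$ and $0\le k<H$, such that*

- *(L1) $\ell^0\ll m\ll h^0\le h^1\le\dots\le h^H$;*
- *(L2) $y^{i,k}\gg h^k+\eta\mathbf 1$;*
- *(L3) $\ell_i^{k+1}=(1-\epsilon_i)\,\ell_i^k+\epsilon_i\,(y_i^{i,k}-\eta)$;*
- *(L4) $h_i^{k+1}=(1-\epsilon_i-\rho)\,h_i^k+(\epsilon_i+\rho)\,\varphi_i(\ell^k)$.* ∎

LEMMA 3.11: *Fix a ladder of height $H$ and a finite set $Z$ of deals $z\gg h^H+\eta\mathbf 1$. There exist $M_0$ and $L_0$ such that, for all $M\ge M_0$ and $L\supseteq L_0$:*

*(a) if $N\ge H$, then $E(\mu,N,M,L)\subseteq X(\ell^H)$;*

*(b) every $z\in Z$ is within $\eta$ of a point of $E(\mu,H,M,L)$.*

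**Proof:** We choose some constants, define $L_0$, bound the payoffs after a breach, and then argue by induction on the number of rounds left.

**Constants.** By (L1), each player $i$ has a dyadic mixed strategy $\alpha_i$ that guarantees her at least $\ell_i^0$. The others have a dyadic correlated strategy $\nu_{-i}$ that holds her to some $h_i'<h_i^0$. Let $\eta_0=\eta-C\rho H>0$. Choose $M_0$ so that for all $M\ge M_0$,

- $\zeta\le1/2$;
- $(1-\zeta)h_i'+\zeta c\le h_i^0$ for all $i$;
- $2\zeta(c+\tau)\le\eta_0$, where $\tau$ bounds the total gifts in each deal of the ladder and of $Z$.

If gifts are allowed, define rational rewards $0=W_{-1}\le W_0\le\dots\le W_{H-1}$ in turn. Put
$$b_k=c+(n-1)W_{k-1},\qquad B_k=nc+nb_k,\qquad K_k=\tfrac12\,\mu(\emptyset)^k\beta\,W_k-b_k.$$
Since $b_k$ and $B_k$ do not depend on $W_k$, we can take $W_k$ so large that
$$K_k>B_k+\|h^k\|. \tag{2}$$

**The plans.** The language $L_0$ consists of the following plans, which we call *pacts*.

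- For $z\in Z$, the pact $P_z$ *opens* in round $H$, with deal $z$.
- For $i\in I$ and $0\le t\le H$, the pact $P_{i,t}$ opens in the earliest round $k<t$ in which $J_k=I\setminus\{i\}$, with deal $y^{i,k}$. If there is no such round, it never opens.

Once a pact $P$ has opened, a *defector* is a player who has filed a plan other than $P$ in the opening round or later. Let $D$ be the set of defectors. A pact finds its own text in the final record, as its owner's last filing, so it can compute $D$. When run for player $j$, it acts as follows.

1. If it does not get the final record, or has not opened, it plays $\alpha_j$ and gives nothing.
2. Otherwise, if $D=\emptyset$, it carries out $j$'s part of the deal, using the bits shared by all players.
3. Otherwise, if $D=\{i\}$ with $i\ne j$, it plays $j$'s part of $\nu_{-i}$, using the bits shared by $I\setminus\{i\}$. For any other $D$ it plays $\alpha_j$.

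In case 3, let $k$ be the last active round. If gifts are allowed, $k<H$, and $j\notin J_k\cup D$, the pact gives $W_k$ to each member of $J_k\setminus D$. It makes no other gifts in case 3. Note that $P_{1,0}$ never opens, so $L_0$ contains a *gift-free* plan.

Now fix $N\ge H$, $M\ge M_0$, $L\supseteq L_0$, and an equilibrium. A *$k$-position* is any record of rounds $N,\dots,k$, on or off the equilibrium path. Let $v(\omega)\in F$ be the continuation payoff at position $\omega$. A pact $P$ is *in force* at $\omega$ if it has opened and every player who was uninformed in the opening round held $P$ at that time. In that case, every non-defector holds $P$ at $\omega$.

**Payoffs after a breach.** Suppose that gifts are allowed, that $P$ is in force at a $k$-position $\omega$ with $k<H$ and $J_k\ne\emptyset$, and that $D\neq\emptyset$. We claim that
$$\sum_{j\in D}v_j(\omega)\le B_k, \tag{3}$$
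and that, if some non-defector is outside $J_k$, then
$$v_j(\omega)\ge K_k\quad\text{for all }j\in J_k\setminus D. \tag{4}$$

With probability $\mu(\emptyset)^k$, no later round is active. Then non-defectors give nothing to defectors, so the defectors' payoffs sum to at most $nc\le B_k$. A member of $J_k\setminus D$ gives nothing. Under the hypothesis of (4), she receives a gift worth $\beta W_k$ with probability at least $1/2$, so she expects at least $\frac12\beta W_k-c$.

Otherwise, consider the subgame that starts with the filings in the next active round. A player outside $D$ could file a gift-free plan whenever she is informed. She would then end up holding either that plan or $P$. As there is already a defector, $P$ would give away at most $(n-1)W_{k-1}$. So her equilibrium payoff in this subgame is at least $-b_k$. Since all payoffs sum to at most $nc$, those of the members of $D$ sum to at most $B_k$. Averaging over the two cases gives (3) and (4).

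**The induction.** We prove the following three statements for $0\le k\le H$ and all $k$-positions $\omega$.

- *Punishment$(k)$:* If a pact is in force at $\omega$ and $D=\{j\}$, then $v_j(\omega)\le h_j^k$.
- *Compliance$(k)$:* If a pact is in force at $\omega$, with $D=\emptyset$ and deal $x\gg h^k+\eta\mathbf 1$, then $\|v(\omega)-x\|\le\eta_0+C\rho k$. In particular, $\|v(\omega)-x\|\le\eta$.
- *Guarantee$(k)$:* If $i$ holds $P_{i,t}$ at $\omega$, where $t\ge k$, and it has not opened, then $v_i(\omega)\ge\ell_i^k$.

A player informed in round $k$ can always file $P_{i,k}$. So Guarantee$(k)$ implies:

$(*)$ In the subgame that starts with the filings in round $k$, each $i\in J_k$ gets at least $\ell_i^k$.

Let $k=0$. A sole defector $j$ receives no gifts. With probability $1-\zeta$, she faces $\nu_{-j}$, sampled with bits that her plan cannot see. So she gets at most $(1-\zeta)h_j'+\zeta c\le h_j^0$. If there are no defectors, the deal is carried out with probability at least $1-\zeta$, and all payoffs are at most $c+\tau$ in absolute value. So the error is at most $\eta_0$. The holder of an unopened pact plays $\alpha_i$ and gives nothing, so she gets at least $\ell_i^0$.

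Assume the three statements for some $k<H$. Fix a $(k+1)$-position and the set $J=J_k$. For a profile $\pi$ of filings by $J$, let $V(\pi)$ be the continuation payoff. The equilibrium filings are a mixed Nash equilibrium of the game with payoffs $V$. So, for each $j\in J$ and each plan $P\in L$,
$$\mathbb E\big[V_j(\pi)-V_j(P,\pi_{-j})\big]\ge0, \tag{5}$$
and the integrand is 0 when $\pi_j=P$.

*Acceptance.* Suppose that $J\ne\emptyset$ and $J\ne I$. Suppose also that, if all of $J$ file $P$, then $P$ is in force with no defectors and with deal $x\gg h^k+\eta\mathbf 1$. We claim that all of $J$ file $P$ with probability 1.

Let $D$ be the random set of members of $J$ who do not. Summing (5) over $j\in J$ shows that
$$S=\sum_{j\in D}\big(V_j(\pi)-V_j(P,\pi_{-j})\big)$$
has nonnegative expectation. If $D=\emptyset$, then $S=0$. If $D=\{j\}$, then Punishment$(k)$ and Compliance$(k)$ give $S\le h_j^k-(x_j-\eta)<0$.

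If $|D|\ge2$, then $n\ge3$, since $J\ne I$. So gifts are allowed. When one member of $D$ switches to $P$, a defector remains, and the players outside $J$ are non-defectors. Thus (3) and (4) give $S\le B_k-2K_k$, which is negative by (2). Hence $D=\emptyset$ with probability 1.

*Punishment$(k+1)$.* Let $j$ be the sole defector from $P$. If $J\supseteq I\setminus\{j\}$, which has probability $\epsilon_j+\rho$, then $(*)$ gives each $i\ne j$ at least $\ell_i^k$. The continuation payoff is in $F$, so $j$ gets at most $\varphi_j(\ell^k)$. By (L4), it suffices to show that $j$ gets at most $h_j^k$ for every other $J$.

If $J\subseteq\{j\}$, this follows from Punishment$(k)$. In the remaining case $n\ge3$, and some non-defector is outside $J$. Let $D'$ be the set of members of $J\setminus\{j\}$ who do not file $P$. For $i\in J\setminus\{j\}$, (4) gives $V_i(P,\pi_{-i})\ge K_k$ for all $\pi$. So by (5),
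$$\mathbb E\big[V_i(\pi)\,1_{\{i\in D'\}}\big]\ge K_k\Pr(i\in D').$$
If $D'=\emptyset$, then $V_j(\pi)\le h_j^k$ by Punishment$(k)$. Otherwise, $V_j(\pi)\le B_k-\sum_{i\in D'}V_i(\pi)$ by (3). Since $K_k>0$, it follows that
$$\mathbb E[V_j(\pi)]\le\Pr(D'=\emptyset)\,h_j^k+\Pr(D'\ne\emptyset)\,(B_k-K_k)\le h_j^k,$$
where the last step uses (2).

*Compliance$(k+1)$.* By (L1), the deal satisfies $x\gg h^k+\eta\mathbf 1$. If $J\ne I$, then by Acceptance nobody defects, so the continuation payoff is within $\eta_0+C\rho k$ of $x$. If $J=I$, which has probability $\rho$, each player can secure $-c$ by filing gift-free plans from then on. Since $x\gg m\ge-c\mathbf 1$, the continuation payoff is then within $C$ of $x$. The average error is at most $\eta_0+C\rho(k+1)$.

*Guarantee$(k+1)$.* If $i\in J$, she gets at least $\ell_i^k$ by $(*)$. If $i\notin J$ and $J\ne I\setminus\{i\}$, her pact stays unopened, and Guarantee$(k)$ gives the same bound. If $J=I\setminus\{i\}$, her pact opens and is in force, with deal $y^{i,k}$. By (L2), Acceptance, and Compliance$(k)$, she then gets at least $y_i^{i,k}-\eta$. By (L3), the average is at least $\ell_i^{k+1}$. This completes the induction.

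**Conclusion.** For (a), player $i$ can file $P_{i,H}$ whenever she is informed in rounds $N,\dots,H$, and follow her equilibrium strategy afterwards. By Guarantee$(H)$, this gives her at least $\ell_i^H$. So her equilibrium payoff is at least $\ell_i^H$.

For (b), let $N=H$. Take any equilibrium, and change only the filings in round $H$, so that everyone files $P_z$. By Compliance$(H)$, the payoff is within $\eta$ of $z$, so each $j$ gets more than $h_j^H$. By Punishment$(H)$, any other filing gives $j$ at most $h_j^H$. The new profile is therefore an equilibrium. ∎

It remains to build ladders. Given $H$, $\eta>C\rho H$, and $\theta>0$, the *standard construction* starts from $\ell^0=m-\theta\mathbf 1$ and $h^0=m+\theta\mathbf 1$. As long as $\ell^k$ and $h^k+\eta\mathbf 1$ are in $\mathcal D$, it picks deals $y^{i,k}\gg h^k+\eta\mathbf 1$ with
$$\varphi_i(h^k+\eta\mathbf 1)-\theta\le y_i^{i,k}\le\varphi_i(h^k+\eta\mathbf 1),$$
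and defines $\ell^{k+1}$ and $h^{k+1}$ by (L3) and (L4). Such deals exist by facts 2 and 3 of Section 2.1. The result is a ladder if the construction runs for $H$ steps, $\ell^H\in\mathcal D$, and $\varphi_i(\ell^k)\ge h_i^k$ for all $i$ and $k<H$.

**Proof of Theorem 3.4:** Apply the standard construction with $H=N$ and $\eta=\theta$. Each $d^k$ is in the open set $\mathcal D$, on which $\varphi$ is continuous. So, by induction on $k\le N$, the vectors $\ell^k$ and $h^k$ are defined for small $\theta$ and tend to $d^k$ as $\theta\to0$. Since $\varphi_i(d^k)>d_i^k$, we get a ladder for all small $\theta$.

Choose a finite set $Z$ of deals $z\gg d^N$ such that every point of $X^N$ is within $\delta/2$ of $Z$. Now take $\theta<\delta/2$ so small that $z\gg h^N+\eta\mathbf 1$ for all $z\in Z$, and every point of $X(\ell^N)$ is within $\delta$ of $X^N$. The latter is possible because the compact sets $X(d^N-a\mathbf 1)$ decrease to $X^N$ as $a\downarrow0$. Lemma 3.11(a) gives part (b) and one half of part (a). Lemma 3.11(b) gives the other half. ∎

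**Proof of Theorem 3.6:** Under $\mu_p$, each $\epsilon_i$ equals $\kappa=p^{n-1}(1-p)$, and $\rho=p^n$. Thus $\rho/\kappa\to0$ as $p\to0$. By Proposition 3.3, we can fix $T$ such that the box $\prod_i[d_i(T),\varphi_i(d(T))]$, which contains $R^*$, has sides shorter than $\delta/2$. Apply the standard construction with
$$H=\lceil T/\kappa\rceil,\qquad\theta=p,\qquad\eta=C\rho H+p.$$
As $p\to0$, we have $\kappa H\to T$ and $\eta\to0$.

Choose $a>0$ such that the closed $2a$-neighborhood of $d([0,T+1])$ is contained in $\mathcal D$. On this compact set, $\varphi$ is bounded and Lipschitz. Let
$$\Delta_k=\max\big(\|\ell^k-d(k\kappa)\|,\ \|h^k-d(k\kappa)\|\big).$$
If $k<H$ and $\Delta_k,\eta\le a$, the next step is defined, and
$$\begin{aligned}\ell^{k+1}&=\ell^k+\kappa\big(\varphi(h^k)-\ell^k\big)+O(\kappa(\eta+p)),\\ h^{k+1}&=h^k+\kappa\big(\varphi(\ell^k)-h^k\big)+O(\rho),\\ d((k+1)\kappa)&=d(k\kappa)+\kappa\big(\varphi(d(k\kappa))-d(k\kappa)\big)+O(\kappa^2),\end{aligned}$$
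with constants independent of $p$ and $k$. So, for some constant $A$,
$$\Delta_{k+1}\le(1+A\kappa)\Delta_k+A\kappa\gamma,\qquad\text{where }\gamma=\eta+p+\kappa+\rho/\kappa.$$
Since $\Delta_0=p$ and $\kappa H\le T+1$, iterating gives
$$\Delta_k\le\exp(A(T+1))\,\big(p+A(T+1)\gamma\big).$$
This bound tends to 0 with $p$. So for small $p$ the construction runs for all $H$ steps, and $\max_k\Delta_k\to0$.

The gaps $\varphi_i(d(s))-d_i(s)$ are bounded away from 0 on $[0,T+1]$. Hence, for small $p$, we have $\varphi_i(\ell^k)>h_i^k$ throughout, and the construction is a ladder. Take $N_0=H$. By Lemma 3.11(a), with $Z=\emptyset$, all equilibrium payoffs lie in the box $\prod_i[\ell_i^H,\varphi_i(\ell^H)]$. As $p\to0$, this box converges to the box chosen above. So for small $p$ all of its points are within $\delta$ of $R^*$. ∎

## 4. DISCUSSION

The permissiveness of program equilibrium depends on all players making their final commitments at the same moment. When plans leak and are revised, each round removes part of the folk-theorem set, provided that some player can be the only one left uninformed. Arbitrarily small leak probabilities then select a single efficient payoff, given enough time. This matters to anyone who wants software agents to cooperate. It matters equally to anyone who wants them not to collude, since the efficiency is only among the players.

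The results rest on several features of the model. The deadline is known. A leak reveals the whole record, and an informed player cannot hide that she had a chance to revise. The notice period is long enough that the plans are very likely to see the final record. We have not determined what happens when any of these fails, or when $\rho$ is comparable to the $\epsilon_i$.

With three or more players we also use shared random bits and gifts. The bits serve to match the lower and upper security levels, and those hidden from a single player are unnecessary if she can be held to $m_i$ by independent strategies. Example 3.9 shows that gifts cannot simply be omitted. The rewards $W_k$ are paid only after a defection, and by Theorem 3.4(b) a given accuracy needs only a bounded amount, whatever the horizon. They are nevertheless very large, and it would be interesting to know how small they can be made.

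Finally, our upper bounds use equilibrium, and hence correct beliefs about later filings. CCBR makes no such assumption. We leave open how much of the deletion procedure survives under common belief of rationality alone.
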